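\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\cC{{\mathcal C}}
\def\cO{{\mathcal O}}
\def\cR{{\mathcal R}}
\def\Cl{\operatorname{Cl}}
\def\Nef{\operatorname{Nef}}
\def\Spec{\operatorname{Spec}}
\def\cone{\operatorname{cone}}
\def\lin{\operatorname{lin}}

\begin{document}
\title{The inverse problem for GIT-equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a torus action on a projective variety with finitely generated Cox
ring, the variation of all GIT-quotients, ample or not, is governed by
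two finite collections of convex cones. We determine exactly which
pairs of collections occur, for $\QQ$-factorial varieties, near a class
admitting stable points. In particular, every finite arrangement of
open convex polyhedral cones describes the GIT-equivalence near some
class on a smooth variety. The least possible dimension of the torus is
the least dimension of an affine subspace meeting all the cones. We
also show that the global problem has a further obstruction: the
boundary facets of a Mori chamber are in general position.
\end{abstract}

\maketitle

\section*{Introduction}

The quotients of Geometric Invariant Theory depend on the choice of a
linearized divisor. For ample divisors, the classes defining the same
semistable points form convex cones, and these fit together to a fan;
see \cite{DH}, \cite{Th} and~\cite{Re}. Berchtold and Hausen~\cite{BH}
treated arbitrary divisors, for torus actions on varieties with a
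finitely generated Cox ring. They expressed semistability through
finitely many \emph{orbit cones} and observed that the fan structure is
lost outside the ample cone.

This leaves open what structure takes its place, that is, which
collections of cones actually occur. For toric varieties, the orbit
cones are the cones spanned by the subsets of a vector configuration,
compare~\cite{OP}. Such a collection is closed under sums, which is a
severe restriction. For general affine torus varieties, the GIT-fan is
the normal fan of a polyhedron, compare \cite{AH} and~\cite{CM}, and
any such fan comes from a suitable affine toric variety. Those toric
varieties are rarely factorial, however, so they do not answer the
question for Cox rings. For a comparison of Mori chambers and stable
base loci in small Picard number, see~\cite{LMR}.

We solve the problem locally in the space of divisor classes. Let $X$
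be a $\QQ$-factorial projective variety over an algebraically closed
field $\KK$ of characteristic zero, with a free finitely generated
class group and a finitely generated Cox ring, and let a torus $T$ act
on $X$. The rational vector space of linearized divisor classes
contains the collection $O_T(X)$ of all orbit cones and the
subcollection $C_T(X)$ of those belonging to points of~$X$. The
\emph{germ} of such a collection at a class $p$ consists of the tangent
cones at $p$, taken modulo a common linear subspace. Our main result is
the following, see Theorem~\ref{main}.

\begin{introthm}
Let $\cC\subset\cO$ be finite collections of convex polyhedral cones in
a rational vector space $V$, such that $V\in\cC$ and no line lies in
all members of~$\cO$. Then $(\cO,\cC)$ is a germ of $(O_T(X),C_T(X))$
for some $X$ and some torus $T$ of dimension at most $d$ if and only if
the following conditions hold.
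\begin{enumerate}
\item $\cO$ is a union of normal quasifans of polytopes.
\item $\cC$ is a union of stars in such quasifans contained in $\cO$.
\item Some affine subspace of dimension at most $d$ meets the relative
interior of every member of $\cC$ transversally.
\end{enumerate}
If all members of $\cC$ are of full dimension, then $X$ can be chosen
smooth.
\end{introthm}

For cones of full dimension, the first two conditions put no
restriction on $\cC$. This gives the following statement on sets of
semistable points, see Corollary~\ref{arrangements}.

\begin{introthm}
Let $\sigma_1,\dots,\sigma_k\subset V$ be convex polyhedral cones of
full dimension whose interiors are met by an affine subspace of
dimension $d$. Then there are a smooth $X$, a torus $T$ of dimension at
most $d$ acting on it, a linear surjection $\varphi$ from the space of
linearized classes onto $V$, and a class $p\in\ker\varphi$ such that,
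for all $\alpha,\beta$ near $p$,
$$
X^{ss}(\alpha)\subset X^{ss}(\beta)
\iff
\{i;\ \varphi(\alpha)\in\sigma_i^\circ\}\subset
\{i;\ \varphi(\beta)\in\sigma_i^\circ\}.
$$
\end{introthm}

For instance, a single GIT-class of a $\KK^*$-action can look like the
cone over any finite simplicial complex, see Example~\ref{complexes}.
For $d=0$, one obtains the local classification of the decompositions
by augmented base loci, and of Mori chamber decompositions, see
Corollary~\ref{morifans} and Example~\ref{baseloci}.

The difficulty in the proof is that the obvious toric models have too
many divisor classes, and show the prescribed cones only in a linear
slice. We arrange many copies of these models in one toric variety,
with shared invariant divisors, in such a way that the slice becomes
the fixed space of a finite group. Two ideas are borrowed here. The
class group of a singularity may be much smaller than that of its
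completion; this is the theme of Srinivas' problem, see \cite{PS}
and~\cite{BN}, where Lefschetz type theorems are used. Moreover, Mori
chambers restrict to linear slices under surjective morphisms, as
Okawa~\cite{Ok} showed.

We do not obtain a global classification. We prove instead that the
global problem has an obstruction which the above germs do not see, see
Corollary~\ref{boundary}.

\begin{introthm}
For any maximal Mori chamber of $X$, the facets lying in the boundary
of the effective cone are cut out by linearly independent forms. In
particular, if every effective divisor on $X$ is nef, then the nef cone
is simplicial.
\end{introthm}

For Fano varieties, simpliciality statements of this kind are in
\cite[Lemma~4.9]{Dr} and \cite[Section~7]{E}. Our proof uses the chain
technique of \cite{Wi} and~\cite{Cas}, and needs no assumption on the
canonical class.

Section~\ref{sec:germs} contains the precise form of the main theorem
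and the proof that its conditions are necessary. In
Section~\ref{sec:cone} we construct a symmetric cone, and in
Section~\ref{sec:toric} we build a projective toric variety from it.
Section~\ref{sec:general} completes the proof of the main theorem. The
global obstruction is the subject of Section~\ref{sec:boundary}, and
Section~\ref{sec:examples} gives examples.

\tableofcontents

\section{Germs of orbit cones}
\label{sec:germs}

We first fix the notation and state the classification. All cones are
rational convex polyhedral cones. We write $\sigma^\circ$ for the
relative interior of a cone $\sigma$ and $\lin\sigma$ for its linear
span.

Let $X$ be a normal projective variety with a free finitely generated
class group $\Cl(X)$ and a finitely generated Cox ring $\cR(X)$. The
torus $H$ with character group $\Cl(X)$ acts on
$\overline X:=\Spec\cR(X)$. There is a good quotient
$q_X\colon\widehat X\to X$, where $\widehat X\subset\overline X$ is the
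set of $H$-semistable points of any ample class. An action of a torus
$T$ on $X$ lifts to $\overline X$, and the characters of $H\times T$
are the $T$-linearized divisor classes; see \cite[Section~3]{BH}. We
denote by $E_X$ the rational vector space of these classes and by
$\Pi\colon E_X\to\Cl(X)_\QQ$ the projection.

The \emph{orbit cone} $\omega(x)\subset E_X$ of $x\in\overline X$ is
generated by the degrees of the homogeneous functions not vanishing at
$x$. It suffices to use the members of a homogeneous system of
generators. For $\QQ$-factorial $X$, we set
$$
O_T(X):=\{\omega(x);\ x\in\overline X\},\qquad
C_T(X):=\{\omega(x);\ x\in\widehat X\}.
$$
In this case the ample cone is of full dimension. Hence, for a given
ample class $D$, an orbit cone $\omega$ lies in $C_T(X)$ if and only if
$D$ is an interior point of $\Pi(\omega)$ in $\Cl(X)_\QQ$. So our
$C_T(X)$ is that of~\cite{BH}. By \cite[Theorem~3.5]{BH}, for
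$x\in\widehat X$ and $\alpha\in E_X$,
\begin{equation}\label{crit}
q_X(x)\in X^{ss}(\alpha)\iff
\alpha\in\omega^\circ\text{ for a face $\omega$ of $\omega(x)$ with }
\omega\in C_T(X).
\end{equation}

\begin{definition}
Let $\mathcal A$ be a finite collection of cones in a rational vector
space $E$, let $p\in E$, and let $\varphi\colon E\to V$ be a linear
surjection with $\varphi(p)=0$. A collection $\mathcal B$ of cones in
$V$ is the \emph{germ} of $\mathcal A$ at $(p,\varphi)$ if
$$
\{\omega+\QQ p;\ \omega\in\mathcal A,\ p\in\omega\}
=\{\varphi^{-1}(\sigma);\ \sigma\in\mathcal B\}.
$$
\end{definition}

Close to $p$, the cones not containing $p$ play no role, and every
other cone $\omega$ agrees with its tangent cone $\omega+\QQ p$.

Let $v_1,\dots,v_m\in V^*$ be the vertices of a polytope. Its
\emph{normal quasifan} consists of the cones
$$
\sigma_I:=\{w\in V;\ v_i(w)\le v_k(w)\text{ for all }i\in I,\ 1\le k\le m\},
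$$
where $\emptyset\ne I\subset\{1,\dots,m\}$. We call such a quasifan
\emph{polytopal}, and \emph{trivial} if $m=1$. The same formula gives
$\sigma_\emptyset=V$. The \emph{star} of a cone $\sigma$ in a quasifan
is the set of its cones containing~$\sigma$.

\begin{theorem}\label{main}
Let $\cC\subset\cO$ be finite collections of cones in $V$ such that
$V\in\cC$ and no line lies in all members of $\cO$, and let $d\ge0$.
The following statements are equivalent.
\begin{enumerate}
\item[(i)] There are a $\QQ$-factorial $X$ as above, an action of a
torus $T$ with $\dim T\le d$, and a pair $(p,\varphi)$ at which
$O_T(X)$ and $C_T(X)$ have the germs $\cO$ and $\cC$.
\item[(ii)] The collections have the following three properties.
\begin{enumerate}
\item[(a)] Every $\sigma\in\cO$ belongs to a polytopal quasifan
$\Sigma\subset\cO$.
\item[(b)] For $\sigma\in\cC$, one can choose $\Sigma$ such that the
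star of $\sigma$ lies in $\cC$.
\item[(c)] There are $w_0\in V$ and a linear subspace $L\subset V$ with
$\dim L\le d$ such that $(w_0+L)\cap\sigma^\circ\neq\emptyset$ and
$L+\lin\sigma=V$ for all $\sigma\in\cC$.
\end{enumerate}
\end{enumerate}
If these statements hold and all members of $\cC$ are of full
dimension, then $X$ can be chosen smooth.
\end{theorem}

The assumption on lines is only a normalization, since a common linear
subspace can be divided out.

\begin{proof}[Proof of ``(i)$\Rightarrow$(ii)'']
Choose nonzero homogeneous generators $f_k$ of $\cR(X)$, of degrees
$d_k\in E_X$. Consider $x\in\overline X$ with $p\in\omega(x)$. As
$\overline X$ is irreducible, there is a $\KK[[z]]$-valued point $x(z)$
with $x(0)=x$ along which every $f_k$ has a finite order $a_k\ge0$. Put
$$
P:=\{l\in E_X^*;\ l(d_k)+a_k\ge0\text{ for all }k\}.
$$
The normal cones of this polyhedron are the cones
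$$
\omega_l:=\cone(d_k;\ l(d_k)+a_k=0),\qquad l\in P,
$$
and we have $\omega_0=\omega(x)$. Given $l\in P$, choose $n>0$ such
that $nl$ is integral, and let $\lambda$ be the corresponding one
parameter subgroup of $H\times T$. Then $\lambda(z)\cdot x(z^n)$ has a
limit in $\overline X$ for $z\to0$, and the orbit cone of this limit is
$\omega_l$. So all $\omega_l$ lie in $O_T(X)$.

Because of $V\in\cO$, the class $p$ is an interior point of the cone
generated by all~$d_k$. Hence $p$ attains its minimum on $P$ along a
bounded face. The cones $\omega_l+\QQ p$ with $p\in\omega_l$ form the
normal quasifan of that face. They all contain $\ker\varphi$, so their
images form a polytopal quasifan in $V$. This proves~(a). If
$\omega(x)\in C_T(X)$, then every orbit cone containing $\omega(x)$
lies in $C_T(X)$, which proves~(b).

Finally, let $D$ be an ample class. For $\omega\in C_T(X)$, the affine
space $\Pi^{-1}(D)$ meets $\omega^\circ$, and we have
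$\ker\Pi+\lin\omega=E_X$. Since $\ker\Pi$ has dimension $\dim T$, the
affine space $\varphi(\Pi^{-1}(D))$ is as required in~(c).
\end{proof}

\section{A symmetric cone}
\label{sec:cone}

From here to the end of the proof of Theorem~\ref{main}, we
assume~(ii). For $V=0$ one may take an ample class on $\PP_1$, so let
$V\ne0$. This section provides the combinatorial part of the
construction.

Let $\Sigma_s$, $s\in S$, be the nontrivial polytopal quasifans
contained in $\cO$. For each $s$, choose a polytope with this normal
quasifan. Denote its vertices by $v_{s,1},\dots,v_{s,m_s}$ and the
associated cones by $\sigma_{s,I}$. We call $\sigma_{s,I}$
\emph{marked in $\Sigma_s$} if $I=\emptyset$ or its star in $\Sigma_s$
lies in $\cC$. By (a) and~(b), the cones $\sigma_{s,I}$ make up $\cO$,
and the marked ones make up~$\cC$.

Choose a basis of $V$ on which all $v_{s,i}$ take integral values, and
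let $\mathcal W$ consist of these basis vectors and their negatives.
Fix integers $c$ and $n\ge5$ such that
$$
k_{s,i}(w):=c+v_{s,i}(w)\ge1,\qquad
n\ge 2+\sum_{i=1}^{m_s}k_{s,i}(w)
$$
for all $s$, $i$ and $w\in\mathcal W$. We call the elements
$t=(s,j)$ of $S\times\{1,\dots,n\}$ \emph{positions}, and we say that
$t$ lies in row~$s$.

\begin{definition}
A \emph{labelling of type} $w\in\mathcal W$ assigns to every position
$t=(s,j)$ a number $a(t)\in\{0,\dots,m_s\}$ such that each $i\ge1$
occurs exactly $k_{s,i}(w)$ times in row~$s$. Let $A(w)$ be the set of
these labellings, and let $A$ be the disjoint union of the $A(w)$. The
\emph{blocks at} $t$ and their union are
$$
A_{t,i}:=\{a\in A;\ a(t)=i\}\quad(1\le i\le m_s),\qquad
A_t:=\bigcup_iA_{t,i}.
$$
\end{definition}

Every row of a labelling contains at least two zeroes. Thus the product
$G:=\mathfrak A_n^S$ of alternating groups, permuting the positions
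within the rows, acts transitively on each $A(w)$. The group $G$ is
perfect. Every block has at least two elements, and no block at $t$ is
contained in $A_{t'}$ for $t'\ne t$.

The \emph{block sums} of $x\in\QQ^A$ at $t$ are the numbers
$\sum_{a\in A_{t,i}}x_a$. We call $x$ \emph{balanced at $t$} if they do
not depend on $i$. Set
$$
M:=\{x\in\ZZ^A;\ x\text{ is balanced at every position}\},
$$
and define a linear surjection on the $G$-invariant vectors by
$$
\varphi\colon(\QQ^A)^G\to V,\qquad
y\mapsto\frac1n\sum_{w\in\mathcal W}\ \sum_{a\in A(w)}y_a\,w.
$$
The block $A_{t,i}$ contains the fraction $k_{s,i}(w)/n$ of $A(w)$.
Therefore, for invariant $y$ and $t$ in row $s$,
\begin{equation}\label{sums}
\sum_{a\in A_{t,i}}y_a\;=\;v_{s,i}(\varphi(y))+\frac cn\sum_{a\in A}y_a.
\end{equation}
In particular, if $y\in M_\QQ^G$, then $\QQ\varphi(y)$ lies in all
members of $\cO$. So $\varphi$ vanishes on~$M_\QQ^G$.

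\begin{lemma}\label{extend}
Let $t$ be a position.
\begin{enumerate}
\item[(i)] There is a nonnegative $e^t\in M_\QQ$ whose zero set is
exactly $A_t$.
\item[(ii)] Every vector in $\ZZ^{A_t}$ that is balanced at $t$ extends
to an element of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $e^t$ be the sum over all $w\in\mathcal W$ of the uniform
probability distributions on $A(w)\setminus A_t$. Its block sums at $t$
vanish. At a position $t'\ne t$ in row $s'$, they equal
$\sum_wk_{s',i}(w)/n'$, where $n'=n-1$ if $t$ lies in row $s'$ and
$n'=n$ otherwise. Since the elements of $\mathcal W$ add up to zero,
this does not depend on~$i$.

For (ii), first extend the given vector to an $x\in\ZZ^A$ having sum
zero on each $A(w)$. This is possible as $A(w)\setminus A_t$ is not
empty. Then, for every row and every label $i$, the $i$-th block sums
at the positions of that row add up to zero.

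Consider a label $i\ge1$ and two positions $t'\ne t''$ in a common row,
both different from~$t$. There is a labelling $a$ with $a(t')=i$ and
$a(t)=a(t'')=0$. Let $a'$ arise from $a$ by exchanging the labels at
$t'$ and $t''$. Decreasing $x_a$ by one and increasing $x_{a'}$ by one
moves one unit of the $i$-th block sum from $t'$ to $t''$. It changes
no other block sum and no coordinate in $A_t$.

By such moves we achieve that, in each row, nonzero block sums occur
only at $t$ and at one further position. In the rows not containing
$t$, all block sums then vanish. In the row of $t$, the block sums at
the further position are the negatives of those at $t$. Hence
$x\in M$.
\end{proof}

We call $\tau\subset A$ \emph{local} if $\tau\subset A_t$ for some
position $t=(s,j)$, and then we put
$$
\sigma(\tau):=\sigma_{s,I},\qquad\text{where }I:=\{i;\ A_{t,i}\subset\tau\}.
$$
This is well defined: if $I\ne\emptyset$, then $t$ is determined by
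$\tau$. We call $\tau$ \emph{admissible} if $\sigma_{s,I}$ is marked in
$\Sigma_s$. Subsets of admissible sets are admissible.

\begin{lemma}\label{local}
Let $\tau\subset A_t$, where $t$ lies in row $s$, and let
$y\in(\QQ^A)^G$.
\begin{enumerate}
\item[(i)] Some $x\in y+M_\QQ$ is nonnegative on $A_t$ and zero on
$\tau$ if and only if $\varphi(y)\in\sigma(\tau)$.
\item[(ii)] Suppose that $\tau$ contains no block, or that $\tau$ is
the union of those $A_{t,i}$ for which $v_{s,i}(\varphi(y))$ is
minimal. Then some nonnegative $x\in y+M_\QQ$ has exactly $\tau$ as its
zero set.
\item[(iii)] If $\varphi(y)\in\lin\sigma(\tau)$, then some element of
$M_\QQ$ agrees with $y$ on $\tau$.
\item[(iv)] If $\tau$ contains at most one block, then the restriction
$M\to\ZZ^\tau$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{extend}~(ii) and~\eqref{sums}, the restrictions to $A_t$
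of the elements of $y+M_\QQ$ are precisely the vectors with block sums
$v_{s,i}(\varphi(y))+b$, where $b\in\QQ$ is independent of $i$. This
gives~(i). It also gives an $x$ as in~(ii) as far as the coordinates in
$A_t$ are concerned, and adding a large multiple of $e^t$ makes the
other coordinates positive.

Any vector on $\tau$ with equal sums over the blocks contained in
$\tau$ extends to a balanced vector on $A_t$, integrally if it is
integral. So (iii) and~(iv) follow from Lemma~\ref{extend}~(ii) as
well.
\end{proof}

Let $N$ be the dual lattice of $M$, let $u_a\in N$ be the $a$-th
coordinate function, and set
$$
\delta:=\cone(u_a;\ a\in A),\qquad\delta_t:=\cone(u_a;\ a\in A_t).
$$

\begin{corollary}\label{delta}
The cone $\delta$ is pointed and of full dimension, the $u_a$ generate
pairwise different rays of it, and each $\delta_t$ is a face of
$\delta$ with ray set $A_t$. The ray set of a proper face of $\delta_t$
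contains no block.
\end{corollary}

\begin{proof}
The $u_a$ span $N_\QQ$, and $\sum_te^t$ is positive on all of them. The
form $e^t$ cuts out $\delta_t$. Lemma~\ref{local}~(ii), with $y=0$ and
$\tau=\{a\}$, gives the claim on the rays. A proper face of $\delta_t$
is cut out by an element of $M_\QQ$ that is nonnegative and not
identically zero on $A_t$. Its block sums at $t$ are equal, hence all
positive.
\end{proof}

\section{The toric model}
\label{sec:toric}

We now construct a projective toric variety $W$ with commuting actions
of $G$ and of a torus $T$, whose orbit cones have the desired germs in
the space of $G$-invariant classes. For toric geometry we refer
to~\cite{CLS}.

Let $\Phi$ be a subfan of a fan. We call the fan \emph{adapted to}
$\Phi$ if each of its cones is the sum of a cone $\zeta\in\Phi$ and of
rays that lie outside the support of $\Phi$ and are linearly
independent modulo $\lin\zeta$.

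\begin{lemma}\label{adapt}
Let $\Delta$ be a $G$-invariant projective fan and $\Phi$ a nonempty
$G$-invariant subfan. Then $\Delta$ has a $G$-invariant projective
refinement that contains $\Phi$ and is adapted to it. If $\Phi$ is
regular, this refinement can be chosen regular.
\end{lemma}

\begin{proof}
For $\eta\in\Delta\setminus\Phi$, let $b_\eta$ be the sum of the
primitive generators of $\eta$. Perform the star subdivisions at the
$b_\eta$ in the order of decreasing dimension. The result is a
projective fan with the cones
$$
\zeta+\cone(b_{\eta_1},\dots,b_{\eta_l}),\qquad
\zeta\subsetneq\eta_1\subsetneq\dots\subsetneq\eta_l,\quad
\zeta\in\Phi,\quad\eta_i\in\Delta\setminus\Phi.
$$
It is invariant and adapted. If $\Phi$ is regular, apply functorial
resolution of singularities~\cite{Ko2}. This is projective, equivariant
for $G$ and the big torus, and an isomorphism over the smooth locus, so
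it keeps $\Phi$. A cone of the resulting fan lies in one of the
displayed cones, and its rays in the support of $\Phi$ span a face of
$\zeta$. So the resulting fan is still adapted.
\end{proof}

We apply this twice. The normal fan of the polytope
$\{x\in M_\QQ;\ x\ge0,\ \sum x_a\le1\}$ is $G$-invariant and contains
$\delta$. Let $\Phi$ be its subfan of all faces of the $\delta_t$, and
let $\Theta$ be a refinement as in Lemma~\ref{adapt}. We index the rays
of $\Theta$ by $A\sqcup B$. By averaging, we find a $G$-invariant
strictly convex piecewise linear function
$\psi\colon N_\QQ\to\QQ$ on $\Theta$.

The second fan lives in a larger lattice. Take $w_0$ and $L$ as in~(c).
Choose $h\in(\QQ^A)^G$ with $\varphi(h)=w_0$, and a subspace
$L'\subset(\QQ^A)^G$ that $\varphi$ maps isomorphically onto $L$. Since
$\varphi$ vanishes on $M_\QQ^G$, we have $L'\cap M_\QQ=0$. Put
$$
M':=(M_\QQ\oplus L')\cap\ZZ^A,\qquad
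Q:=(h+M'_\QQ)\cap\QQ^A_{\ge0}.
$$
The coordinate functions $u_a'$ generate the dual lattice $N'$ of $M'$.
The kernel of the surjection $N'\to N$ has rank $\dim L$, and $G$ acts
trivially on it.

The polyhedron $Q$ is $G$-invariant and of full dimension in
$h+M'_\QQ$. Its normal fan consists of the cones
$\cone(u_a';\ a\in\tau)$, where $\tau$ is the zero set of a point
of~$Q$. Let $\Phi'$ be the subfan given by the admissible zero
sets~$\tau$.

\begin{lemma}\label{subfan}
The fan $\Phi'$ has the following properties.
\begin{enumerate}
\item[(i)] The $u'_a$, $a\in A$, are the primitive generators of its
rays, and are pairwise different.
\item[(ii)] Every $\sigma\in\cC$ equals $\sigma(\tau)$ for the ray set
$\tau$ of a cone of $\Phi'$.
\item[(iii)] On the ray set of any cone of $\Phi'$, each
$y\in(\QQ^A)^G$ agrees with an element of $M'_\QQ$.
\item[(iv)] If all members of $\cC$ are of full dimension, then $\Phi'$
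is regular.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement~(i) follows from Lemma~\ref{local}~(ii) and~(iv), applied
with $y=h$ and $\tau=\{a\}$. In~(ii), the cone $V$ comes from
$\tau=\emptyset$. Any other $\sigma\in\cC$ is marked in some
$\Sigma_s$. By~(c), there is a $y\in h+L'$ with
$\varphi(y)\in\sigma^\circ$. The second case of
Lemma~\ref{local}~(ii), at a position in row $s$, gives an admissible
zero set $\tau$ with $\sigma(\tau)=\sigma$.

For~(iii), use $L+\lin\sigma(\tau)=V$. After subtracting an element of
$L'$ from $y$, we can apply Lemma~\ref{local}~(iii). In the situation
of~(iv), an admissible set contains at most one block, and
Lemma~\ref{local}~(iv) applies.
\end{proof}

For large $b$, the normal fan of the polytope
$Q\cap\{\sum x_a\le b\}$ is projective, is $G$-invariant and contains
$\Phi'$. Lift the rays $B$ of $\Theta$ by a $G$-equivariant linear
section $N_\QQ\to N'_\QQ$. The lifts lie outside the support of
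$\Phi'$, because that support is mapped into the support of $\Phi$.
Hence the common refinement of the star subdivisions at these lifts is
a $G$-invariant projective fan that still contains $\Phi'$. Let
$\Delta$ be a refinement of it as in Lemma~\ref{adapt}, adapted to
$\Phi'$, and regular if $\Phi'$ is so.

Let $W$ be the toric variety of $\Delta$, and let $T$ be the subtorus
given by the kernel of $N'\to N$. Then $G$ acts on $W$ and commutes
with $T$. The set of rays of $\Delta$ is a disjoint union
$$
R=A\sqcup B\sqcup C
$$
of $G$-invariant subsets. For $r\in R$, let $u_r\in N$ be the image of
the primitive generator. The $u_r$ with $r\in A\sqcup B$ generate the
rays of $\Theta$.

The group $\Cl(W)$ is free, since the $u_a'$ generate $N'$. By
Lemma~\ref{subfan}~(iii) and adaptedness, every $G$-invariant divisor
class on $W$ is $\QQ$-Cartier. We have $\overline W=\KK^R$ and
$$
E_W=\QQ^R/M_\QQ,\qquad
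\text{where } m\in M_\QQ \text{ is identified with }
(\langle m,u_r\rangle)_{r\in R}.
$$
A point of $\KK^R$ whose coordinates vanish exactly on $\tau\subset R$
has the orbit cone $\omega_\tau$ generated by the classes of the unit
vectors $e_r$, $r\notin\tau$. It lies in $\widehat W$ if and only if
$\tau$ is contained in the ray set of a cone of $\Delta$.

Every class in $E_W^G$ has a $G$-invariant representative $y\in\QQ^R$.
Applying $\varphi$ to its restriction to $A$ gives a well defined
surjection $E_W^G\to V$, again denoted by $\varphi$. Finally, let
$p\in E_W^G$ be the class of the vector with the coordinates
$$
p_r:=\psi(u_r)\ \text{ for } r\in A\sqcup B,\qquad
p_r:=\psi(u_r)+1\ \text{ for } r\in C.
$$
As $\psi$ is linear on every $\delta_t$, the restriction of this vector
to $A$ lies in $M_\QQ^G$. Thus $\varphi(p)=0$.

\begin{proposition}\label{toricgerm}
At $(p,\varphi)$, the cones $\omega(x)\cap E_W^G$ with
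$x\in\overline W$ have the germ $\cO$, and those with
$x\in\widehat W$ have the germ $\cC$.
\end{proposition}

\begin{proof}
We have $p\in\omega_\tau$ if and only if some $m\in M_\QQ$ satisfies
$\langle m,u_r\rangle\le p_r$ for all $r\in R$, with equality on
$\tau$. The inequalities for $r\in A\sqcup B$ say that $m\le\psi$, and
then those for $r\in C$ hold strictly. By strict convexity, the sets
$\{m=\psi\}$ with $m\le\psi$ are precisely the cones of $\Theta$. So
$p\in\omega_\tau$ holds if and only if $\tau$ is contained in the ray
set $\bar\tau\subset A\sqcup B$ of a cone of $\Theta$.

Consider such $\tau\subset\bar\tau$. The class $p$ is a strictly
positive combination of the $e_r$ with $r\notin\bar\tau$. Hence the
class of $y\in(\QQ^R)^G$ lies in $\omega_\tau+\QQ p$ if and only if
there is an $m\in M_\QQ$ with
$$
y_r+\langle m,u_r\rangle\ge0\ \text{ for }r\in\bar\tau,\qquad
y_r+\langle m,u_r\rangle=0\ \text{ for }r\in\tau.
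$$
Since $\Theta$ is adapted, $\bar\tau\cap A$ is the ray set of a cone
$\zeta\in\Phi$, and the conditions for $r\in B$ can be met without
changing $m$ on $\zeta$.

If $\zeta$ is a proper face of some $\delta_t$, then $\bar\tau\cap A$
contains no block. The remaining conditions can then always be met by
Lemma~\ref{local}~(iv), and $\sigma(\tau\cap A)=V$. If
$\zeta=\delta_t$, then Lemma~\ref{local}~(i) applies. In both cases,
$$
(\omega_\tau\cap E_W^G)+\QQ p
=(\omega_\tau+\QQ p)\cap E_W^G
=\varphi^{-1}(\sigma(\tau\cap A)).
$$

The cone $\sigma(\tau\cap A)$ belongs to $\cO$, and every member of
$\cO$ is obtained by taking for $\tau$ a union of blocks at a suitable
position. If $\tau$ belongs to a point of $\widehat W$, then
$\tau\cap A$ is admissible, because $\Delta$ is adapted to $\Phi'$.
Thus $\sigma(\tau\cap A)\in\cC$. By Lemma~\ref{subfan}~(ii), every
member of $\cC$ arises in this way.
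\end{proof}

\section{The general case}
\label{sec:general}

It remains to remove the divisor classes that are not $G$-invariant.
The following lemma is a version for orbit cones of Okawa's restriction
theorem~\cite{Ok}, in the special case that we need.

\begin{lemma}\label{quotient}
Let $Y$ be a normal projective $T$-variety with a free finitely
generated class group and a finitely generated Cox ring. Let a finite
perfect group $G$ act freely on $Y$, commuting with $T$, and let
$\pi\colon Y\to X$ be the quotient. Then $\Cl(X)$ is free and finitely
generated, $\cR(X)$ is finitely generated, and $\pi^*$ identifies $E_X$
with $E_Y^G$. Moreover, there is a surjection
$\overline\pi\colon\overline Y\to\overline X$ with
$$
\overline\pi^{-1}(\widehat X)=\widehat Y,\qquad
\omega(\overline\pi(y))=\omega(y)\cap E_Y^G
\quad\text{for all } y\in\overline Y.
$$
\end{lemma}

\begin{proof}
If $\pi^*D$ is the divisor of a function $f$, then $G$ acts on $f$ by a
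character. This character is trivial, so $D$ is principal. Thus $\pi^*$
embeds $\Cl(X)$ into $\Cl(Y)^G$. The cokernel is finite, because
$\pi^*\pi_*$ is the sum over all $g\in G$. Adding the characters of $T$
on both sides gives $E_X=E_Y^G$.

Let $\mathcal S\subset\cR(Y)$ be the sum of the homogeneous parts with
degree in $\pi^*\Cl(X)$. This is the ring of invariants of a
diagonalizable group. The group $G$ acts on $\mathcal S$, preserving
the grading by linearized classes, and $\mathcal S^G=\cR(X)$. Hence
$\cR(X)$ is finitely generated, and the inclusion
$\cR(X)\subset\cR(Y)$ defines a surjection $\overline\pi$.

Clearly $\omega(\overline\pi(y))\subset\omega(y)\cap E_Y^G$.
Conversely, for $\alpha\in\omega(y)\cap E_Y^G$, there is a homogeneous
$f\in\mathcal S$ with $f(y)\ne0$ whose degree is a positive multiple of
$\alpha$. Some elementary symmetric function of positive degree in the
$g\cdot f$ does not vanish at $y$. So
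$\alpha\in\omega(\overline\pi(y))$. Finally, $\widehat X$ and
$\widehat Y$ are the sets of semistable points of an ample class and of
its pullback, and the equality of orbit cones gives
$\overline\pi^{-1}(\widehat X)=\widehat Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, ``(ii)$\Rightarrow$(i)'']
By Serre's construction~\cite{Se}, the finite group $G$ acts freely on
some smooth complete intersection $Z$ of dimension three in a
projective space. By the Grothendieck--Lefschetz theorem, $\Cl(Z)$ is
generated by the hyperplane class, and hence $\cR(Z)$ is the
homogeneous coordinate ring of $Z$. Let $W$ be as in
Section~\ref{sec:toric}, and set
$$
Y:=W\times Z,\qquad X:=Y/G,
$$
where $G$ acts diagonally and $T$ acts on the first factor. Then
$\overline Y=\overline W\times\overline Z$, and Lemma~\ref{quotient}
gives $E_X=E_W^G\oplus\QQ$.

The $G$-invariant classes on $Y$ are $\QQ$-Cartier, and $Y\to X$ is
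\'etale. So $X$ is $\QQ$-factorial. If all members of $\cC$ are of full
dimension, then $W$ is smooth by Lemma~\ref{subfan}~(iv), and so
is~$X$.

Extend $\varphi$ by zero on the summand $\QQ$. By Lemma~\ref{quotient},
the orbit cones of $\overline X$ containing $(p,1)$ are the cones
$$
(\omega(x)\cap E_W^G)\times\QQ_{\ge0},\qquad
x\in\overline W,\quad p\in\omega(x),
$$
and those in $C_T(X)$ are obtained from $x\in\widehat W$. By
Proposition~\ref{toricgerm}, the germs of $O_T(X)$ and $C_T(X)$ at
$((p,1),\varphi)$ are $\cO$ and $\cC$.
\end{proof}

We turn to the consequences for sets of semistable points and for
chamber decompositions.

\begin{corollary}\label{arrangements}
Let $\cC$ be a finite collection of cones of full dimension in $V$,
with $V\in\cC$. Then $\cC$ is a germ of $C_T(X)$ for some smooth $X$
and some $T$ with $\dim T\le d$ if and only if an affine subspace of
dimension at most $d$ meets the interiors of all members of $\cC$. For
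such a germ at $(p,\varphi)$ and all $\alpha,\beta$ near $p$,
$$
X^{ss}(\alpha)\subset X^{ss}(\beta)\iff
\{\sigma\in\cC;\ \varphi(\alpha)\in\sigma^\circ\}\subset
\{\sigma\in\cC;\ \varphi(\beta)\in\sigma^\circ\}.
$$
\end{corollary}

\begin{proof}
Necessity is the argument for~(c) in Section~\ref{sec:germs}. For
sufficiency, note that a cone $\{l_1\ge0,\dots,l_k\ge0\}$ of full
dimension is a maximal cone in the normal quasifan of the convex hull
of $0,l_1,\dots,l_k$. Let $\cO$ be the union of these quasifans, one
for each member of $\cC$, and of one polytopal fan with pointed cones.
Then Theorem~\ref{main} applies.

For $\alpha$ near $p$, every cone of $C_T(X)$ containing $\alpha$
contains $p$, and is thus of full dimension. So \eqref{crit} says that
$q_X(x)$ lies in $X^{ss}(\alpha)$ if and only if $p\in\omega(x)$ and
$\varphi(\alpha)\in\varphi(\omega(x))^\circ$. The equivalence follows.
\end{proof}

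For trivial $T$, the cones
$\lambda(\alpha):=\bigcap_{\alpha\in\omega(x)}\omega(x)$, where $x$
runs through $\overline X$, form the GIT-fan of
\cite[Theorem~2.11]{BH}. This is the Mori chamber decomposition of the
effective cone of $X$, see~\cite{HK}.

\begin{corollary}\label{morifans}
A fan is a germ of the Mori chamber decomposition of some smooth $X$ at
a big class if and only if it is polytopal.
\end{corollary}

\begin{proof}
The cones of the GIT-fan through $p$ are the $\lambda(\alpha)$ with
$\alpha$ near $p$, and forming tangent cones commutes with finite
intersections. By the proof of~(a), the germ at a big class is
therefore a common refinement of polytopal quasifans. This is the
normal quasifan of a Minkowski sum of polytopes. Conversely, for a
polytopal fan $\Sigma$, apply Theorem~\ref{main} with
$\cO=\Sigma\cup\{V\}$, $\cC=\{V\}$ and $d=0$.
\end{proof}

\section{The boundary}
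\label{sec:boundary}

The germs considered so far lie in the interior of the weight cone. We
now show that projectivity restricts the way in which a chamber can
meet the boundary.

Let $Y$ be a normal projective variety, and let $N^1(Y)$ and $N_1(Y)$
be the rational vector spaces of Cartier divisors and of curves modulo
numerical equivalence. By an \emph{elementary fibration} we mean a
surjective morphism $f\colon Y\to Y'$ with connected fibres onto a
normal projective variety of smaller dimension, such that $f^*N^1(Y')$
is a hyperplane in $N^1(Y)$. The kernel of $f_*$ on $N_1(Y)$ is then
spanned by the class $\gamma$ of any contracted curve, and the ray
through $\gamma$ determines $f$ up to isomorphism. Every point of $Y$
lies on a contracted curve.

\begin{theorem}\label{independent}
Let $Y$ be a $\QQ$-factorial projective variety, and let
$f_i\colon Y\to Y_i$, $1\le i\le k$, be pairwise different elementary
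fibrations. Then their curve classes $\gamma_1,\dots,\gamma_k$ are
linearly independent.
\end{theorem}

We use Campana's quotient theorem, see \cite{Cam} and
\cite[Theorem~IV.4.16]{Ko}, in the following form. Given finitely many
proper morphisms with connected fibres on a normal projective variety
$Y$, call two points equivalent if they can be joined by a chain of
fibres. Then there are a dense open $Y^0\subset Y$ and a proper
morphism $q\colon Y^0\to B$ whose fibres are equivalence classes, and
any two points in a fibre of $q$ are joined by a chain of bounded
length.

\begin{lemma}\label{divisor}
In the setting of Theorem~\ref{independent}, let
$I\subset\{1,\dots,k\}$ be nonempty, and suppose that $\gamma_j$ is not
in the span of the $\gamma_i$, $i\in I$. Then there is an effective
divisor $D$ on $Y$ with $D\cdot\gamma_j>0$ and $D\cdot\gamma_i=0$ for
all $i\in I$.
\end{lemma}

\begin{proof}
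For a closed $F\subset Y$, let $N_1(F,Y)\subset N_1(Y)$ be the span of
the curves in $F$. Every curve in $f_i(F)$ is the image of a curve in
$F$. Thus
$$
N_1(f_i^{-1}(f_i(F)),Y)\subset N_1(F,Y)+\QQ\gamma_i.
$$
Let $q\colon Y^0\to B$ be the quotient for the $f_i$, $i\in I$. A fibre
of $q$ is obtained from any of its points by finitely many steps
$F\mapsto f_i^{-1}(f_i(F))$. So the classes of its curves lie in the
span of the $\gamma_i$, $i\in I$.

Choose $y\in Y^0$ and an irreducible curve $C$ through $y$ that is
contracted by $f_j$. Then $C$ is not contained in the fibre $F$ of $q$
through $y$. Hence there are an affine open neighbourhood $B'$ of
$q(y)$, a point $y'\in C\cap q^{-1}(B')$, and a regular function $g$ on
$B'$ with $g(q(y))\ne0$ and $g(q(y'))=0$. Let $D$ be the closure in $Y$
of the zero set of $g\circ q$. This divisor is $\QQ$-Cartier, contains
$y'$ and is disjoint from $F$. Therefore $D\cdot C>0$. For $i\in I$,
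the set $F$ contains a curve contracted by $f_i$, and so
$D\cdot\gamma_i=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{independent}]
Suppose that the classes are dependent. A minimal dependent subfamily
gives a relation
$$
\sum_{i\in I}a_i\gamma_i=\sum_{j\in J}b_j\gamma_j
$$
with disjoint $I,J$ and positive coefficients. Intersecting with an
ample divisor shows that $I$ and $J$ are nonempty. No two of the
classes are proportional, so we may assume $|J|\ge2$. Pick $j\in J$. By
minimality, $\gamma_j$ is not in the span of the $\gamma_i$, $i\in I$.
Let $D$ be as in Lemma~\ref{divisor}. Each $f_l$ contracts a curve not
contained in $D$, so $D\cdot\gamma_l\ge0$ for all $l$. Thus $D$
vanishes on the left hand side and is positive on the right hand side,
a contradiction.
\end{proof}

\begin{corollary}\label{boundary}
Let $X$ be $\QQ$-factorial and as in Section~\ref{sec:germs}, and let
$\lambda$ be a maximal cone of its Mori chamber decomposition. Then the
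linear forms defining those facets of $\lambda$ that lie in the
boundary of the effective cone are linearly independent. In particular,
if the nef cone equals the effective cone, then it is simplicial.
\end{corollary}

\begin{proof}
By \cite[Proposition~1.11]{HK}, there is a birational contraction
$g\colon X\dashrightarrow Y$ to a $\QQ$-factorial Mori dream space,
with exceptional divisors $D_1,\dots,D_l$, such that
\begin{align*}
\lambda&=g^*\Nef(Y)+\cone(D_1,\dots,D_l),\\
\Cl(X)_\QQ&=g^*N^1(Y)\oplus\QQ D_1\oplus\dots\oplus\QQ D_l.
\end{align*}
So the facets of $\lambda$ are defined by the $l$ last coordinates and
by the facets of $\Nef(Y)$. A facet of the second kind lies in the
boundary of the effective cone only if the corresponding facet of
$\Nef(Y)$ contains no big class.

Nef divisors on $Y$ are semiample. Hence a class in the relative
interior of such a facet of $\Nef(Y)$ defines a fibration onto a
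variety of smaller dimension, and every class in the facet is a
pullback from the base. This fibration is elementary, and different
facets give different fibrations. Now apply
Theorem~\ref{independent}.
\end{proof}

\section{Examples}
\label{sec:examples}

The first two examples illustrate the local classification, and the
third shows its limits.

\begin{example}[GIT-classes of arbitrary shape]\label{complexes}
Let $\mathcal K$ be a simplicial complex on the vertices $1,\dots,k$,
and let $V=\QQ^k$. Let $\cC$ consist of $V$, the half space
$\sigma_0:=\{y_1+\dots+y_k\ge0\}$, the half spaces $\{y_i\le0\}$, and
the cones
$$
\{y\in V;\ y_i\ge0\text{ for all }i\in J\},\qquad
J\subset\{1,\dots,k\}\text{ not a face of }\mathcal K.
$$
The line through $(1,\dots,1)$ meets the interiors of all these cones.
By Corollary~\ref{arrangements}, they are realized by a $\KK^*$-action
on a smooth projective variety. The points lying in the interiors of
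$V$ and $\sigma_0$, and of no other member of $\cC$, are the nonzero
$y\ge0$ whose support is a face of $\mathcal K$. So, near $p$, one
GIT-class is the product of a linear space and the cone over
$\mathcal K$ with its apex removed. Inside the ample cone, by contrast,
all GIT-classes with semistable points are convex.
\end{example}

\begin{example}[Augmented base loci]\label{baseloci}
For trivial $T$ and smooth $X$, the set $X^{ss}(D)$ is the complement
of the augmented base locus of $D$, compare~\cite{BCL}. By
Corollary~\ref{arrangements}, a finite arrangement of open convex cones
occurs, near some big class, as the arrangement of the conditions
``$x$ is not in the augmented base locus'', $x\in X$, if and only if
the cones have a common point and one of them is the whole space.
\end{example}

\begin{example}[The cone over a square]
Let $\omega\subset\QQ^3$ be the cone over a square. The faces of
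$\omega$ form the normal fan of a polyhedron. They are also the orbit
cones, and the GIT-fan, of the normal affine variety
$\Spec\KK[\omega\cap\ZZ^3]$. By Corollary~\ref{boundary}, this fan is
not the Mori chamber decomposition of any $\QQ$-factorial $X$. Thus the
global analogue of Corollary~\ref{morifans} is false. We do not know
whether being the normal fan of a polyhedron, together with the
condition of Corollary~\ref{boundary}, characterizes Mori chamber
decompositions.
\end{example}

\end{document}
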